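\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Quotients of $L_1$ without Daugavet renormings]
{Quotients of $L_1$ that cannot be renormed to have the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B03; secondary 46B04, 46B22, 46B25, 60G42}
\keywords{Daugavet property, Radon-Nikod\'ym property, strong Schur property,
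semi-embedding, three-space problem, variation of martingales}

\begin{abstract}
We construct a subspace $E$ of $L_1[0,1]$ with the Radon-Nikod\'ym property
and the strong Schur property such that no space with the Daugavet property
embeds isomorphically into $L_1[0,1]/E$. Hence a question of Pe{\l}czy\'nski,
which Kadets, Shepelska and Werner answered negatively for the quotient norm,
has a negative answer for all equivalent norms at once. We show that such an
$E$ cannot embed into $\ell_1$. We also characterise the spaces isometric to a
quotient of $L_1[0,1]$ over a subspace with the Radon-Nikod\'ym property.
They include all separable spaces containing $L_1[0,1]$, whatever their norm.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero Banach space $X$ is said to have the \emph{Daugavet property}, or to
be a \emph{Daugavet space}, if
\[
 \|\Id+T\|=1+\|T\|
\]
for all operators $T\colon X\to X$ of rank one. The standard examples are
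$C[0,1]$ and $L_1=L_1[0,1]$. Although the definition is isometric, it has
isomorphic consequences. All slices of the unit ball of a Daugavet space have
diameter $2$, so the space fails the Radon-Nikod\'ym property (RNP), and it
does not embed into a space with an unconditional basis \cite{KSSW}.

Shvidkoy \cite{Shv} proved that the Daugavet property passes to quotients over
reflexive subspaces. Pe{\l}czy\'nski asked whether, for subspaces of $L_1$, the
RNP can take the place of reflexivity. Kadets, Shepelska and Werner
\cite[Theorem~6.10 and Corollary~6.11]{KSW} showed that it cannot: there is a
subspace $E\subset L_1$ isomorphic to $\ell_1$ for which $L_1/E$ is not a
Daugavet space. Hamad has recently extended this theorem. He proved that every
separable Daugavet space contains a copy of $\ell_1$ that is not poor, which
means that the quotient over some subspace of this copy fails the Daugavet
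property \cite[Theorem~3.3]{H2}. He also found a copy of $c_0$ in $C[0,1]$ that
is not poor \cite{H1}.

All these results concern the quotient norm. They leave open the isomorphic
form of Pe{\l}czy\'nski's question: if $E\subset L_1$ has the RNP, is $L_1/E$ at
least isomorphic to a Daugavet space? By another theorem of Hamad
\cite[Corollary~1.2]{H3}, a separable space has an equivalent norm with the
Daugavet property as soon as it contains an isomorphic copy of a Daugavet space.
So in a counterexample neither $E$ nor $L_1/E$ may contain $L_1$. The existence
of a subspace with these two properties is Talagrand's solution of the
three-space problem for $L_1$ \cite{Tal}. His example does not help here, because
its quotient has the Daugavet property \cite{KSSW}.

Our main result, Theorem~\ref{main}, answers the isomorphic question in the
negative. \emph{There is a subspace $E\subset L_1$ with the RNP and the strong
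Schur property such that $L_1/E$ contains no isomorphic copy of any Daugavet
space.} Thus the Daugavet property fails in every subspace of the quotient and
under every equivalent norm. This contains Talagrand's theorem as stated above,
and the proof does not use it.

One would like to take $E$ isomorphic to $\ell_1$, as in \cite{KSW}. We prove
that this is impossible: if $E$ embeds into $\ell_1$, then $L_1/E$ contains
$L_1$ and so has a Daugavet renorming (Theorem~\ref{ell1}). The isometric
failure, on the other hand, can be almost arbitrary. Every equivalent norm on
$L_1$ is $(1+\eps)$-isomorphic to a quotient norm of $L_1$ over a copy of
$\ell_1$ (Theorem~\ref{almost}). If the subspace is only required to have the
RNP, then every separable space containing $L_1$ occurs isometrically as the
quotient (Corollary~\ref{universal}).

The idea of the main construction is to weaken the norm of $L_1$ by testing a
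function only against dyadic martingales all of whose paths have bounded cubic
variation. There are enough such martingales to detect every singular measure,
and this leads to the RNP of $E$. But their paths cannot oscillate indefinitely,
and this excludes Daugavet subspaces from the quotient.

Section~2 describes the quotients of $L_1$ over subspaces with the RNP.
Section~3 gives a condition that prevents a space from containing a Daugavet
space. The weaker norms are studied in Section~4, and the results are combined
in Section~5. For the main theorem one needs only Lemma~\ref{semi} from
Section~2.

Spaces are real, subspaces are closed, and $B_X$ and $S_X$ denote the unit ball
and the unit sphere of $X$. An operator $S\colon L_1\to X$ is
\emph{representable} if $Sf=\int fg$ for some bounded strongly measurable
$g\colon[0,1]\to X$. In that case $g$ takes almost all its values in the closure
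of the range of $S$. The space $X$ has the RNP if and only if all operators
$L_1\to X$ are representable. By the Lewis-Stegall theorem, an operator on $L_1$
is representable if and only if it factors through $\ell_1$; see
\cite[Chapter~III]{DU}. Finally, $X$ has the \emph{strong Schur property}
(cf.\ \cite{BR1}) if there is $c>0$ such that, for every $\delta>0$, each
$\delta$-separated sequence in $B_X$ has a subsequence $(x_n)$ with
$\|\sum\alpha_nx_n\|\ge c\delta\sum|\alpha_n|$ for all finitely supported
$(\alpha_n)$. This property is preserved by isomorphisms.

\section{Operators that reflect representability}

Following Lotz, Peck and Porta \cite{LPP}, we call an injective operator
$T\colon X\to Y$ a \emph{semi-embedding} if $T(B_X)$ is closed. We need the
following feature of such operators.

\begin{definition}
An operator $T\colon X\to Y$ \emph{reflects representability} if an operator
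$S\colon L_1\to X$ is representable whenever $TS$ is.
\end{definition}

The next lemma goes back to Bourgain and Rosenthal \cite{BR2}; we recall the
proof.

\begin{lemma}\label{semi}
A semi-embedding $T\colon X\to Y$ of a separable space $X$ reflects
representability.
\end{lemma}

\begin{proof}
Let $\|S\|\le1$ and let $g$ represent $TS$. The averages of $g$ over intervals
lie in the closed set $T(B_X)$, so we may assume that $g$ takes its values
there. Put $h=T^{-1}g$. For each closed ball $B\subset X$ the set $T(B)$ is
closed, so $h^{-1}(B)=g^{-1}(T(B))$ is measurable. As $X$ is separable, $h$ is
strongly measurable. It is bounded and $T(\int fh)=TSf$ for $f\in L_1$. Since
$T$ is injective, $h$ represents $S$.
\end{proof}

\begin{theorem}\label{class}
For a separable Banach space $Y$ the following are equivalent.
\begin{itemize}
\item[(i)] $Y$ is isometric to $L_1/E$ for a subspace $E$ with the RNP.
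\item[(ii)] $Y$ is isomorphic to $L_1/E$ for a subspace $E$ with the RNP.
\item[(iii)] Some operator $T\colon L_1\to Y$ reflects representability.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $q\colon L_1\to Y$ be a
surjection whose kernel has the RNP. If $qS$ is representable, then $qS=BA$ with
$A\colon L_1\to\ell_1$ and $B\colon\ell_1\to Y$. Lift $B$ to
$\tilde B\colon\ell_1\to L_1$ with $q\tilde B=B$. The operator $S-\tilde BA$ maps
into $\ker q$, so it is representable. So is $\tilde BA$, and hence $S$. This
proves (iii).

Assume (iii) with $\|T\|\le1$. Partition $[0,1]$ into sets $A_1,A_2,\dots$ of
positive measure, and let $(y_n)$ be dense in the open unit ball of $Y$. Let $w$
be the function equal to $2^{-n}(1-\|y_n\|)$ on $A_n$, and put
\[
 Uf=\sum_{n=1}^\infty\Bigl(\int_{A_n}f\Bigr)y_n+T(wf)\qquad(f\in L_1).
\]
Then $\|U\|\le1$. The image of the normalised indicator of $A_n$ is within
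$2^{-n}$ of $y_n$, so $U(B_{L_1})$ is dense in $B_Y$. Therefore $Y$ is isometric
to $L_1/\ker U$.

Let $S\colon L_1\to\ker U$ be an operator. By the formula for $U$, the operator
$f\mapsto T(w\cdot Sf)$ factors through $\ell_1$. Hence it is representable, and
so is $f\mapsto w\cdot Sf$. Multiplication by $w$ is a semi-embedding of $L_1$
into itself by Fatou's lemma. By Lemma~\ref{semi}, $S$ is representable. Thus
$\ker U$ has the RNP.
\end{proof}

\begin{corollary}\label{universal}
If $L_1$ semi-embeds into a separable Banach space $Y$, in particular if $Y$
contains an isomorphic copy of $L_1$, then $Y$ is isometric to $L_1/E$ for a
subspace $E$ with the RNP.
\end{corollary}

For instance, $C[0,1]$ and all locally uniformly convex renormings of $L_1$ are
quotients of this kind.

\section{An obstruction: alternating sums of finite-rank operators}

This section contains a quantitative relative of the theorem from \cite{KSSW}
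on unconditional bases. Our starting point is the following result, essentially
due to Shvidkoy \cite{Shv}; see \cite[Corollary~3.4]{KSW}. If $X$ is a Daugavet
space, $y\in S_X$ and $U$ is a nonempty relatively weakly open subset of $B_X$,
then $\sup_{x\in U}\|y+x\|=2$. It has a well-known finite-dimensional form.

\begin{lemma}\label{fd}
Let $X$ and $U$ be as above, let $F\ne\{0\}$ be a finite-dimensional subspace of
$X$, and let $0<\eps<1$. Then there is $x\in U$ such that
\[
 \|y+tx\|\ge(1-\eps)(\|y\|+|t|)\qquad(y\in F,\ t\in\R).
\]
\end{lemma}

\begin{proof}
For $y\in S_X$ the set $\{x\in U:\|y+x\|>2-\eps/2\}$ is again nonempty and
relatively weakly open. Shrinking $U$ in this way for each point of a finite
$\eps/2$-net of $S_F$, we find $x\in U$ with $\|y+x\|>2-\eps$ for all $y\in S_F$.
For such $y$ and $a,b\ge0$,
\[
 \|ay+bx\|\ge\max(a,b)\|y+x\|-|a-b|\ge(1-\eps)(a+b).
\]
The symmetry of $S_F$ takes care of the signs.
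\end{proof}

The next lemma is a variant of the oscillation condition in
\cite[Theorem~1.1(iv)]{H3}. We give a direct proof.

\begin{lemma}\label{rect}
Let $X$ be a Daugavet space and let $J\colon X\to Z$ be an operator with
$\|Jx\|\ge\|x\|$ for all $x$. There is a nonempty weak$^*$ compact set
$K\subset B_{Z^*}$ with the following property. If $U\subset B_X$ is relatively
weakly open, $V\subset K$ is relatively weak$^*$ open, both are nonempty, and
$\theta=\pm1$, then $\theta z^*(Jx)>3/4$ for some $x\in U$ and $z^*\in V$.
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem, $J^*(B_{Z^*})\supset B_{X^*}$. Compactness and Zorn's
lemma provide a minimal weak$^*$ compact set $K\subset B_{Z^*}$ with
$J^*(K)=B_{X^*}$. Given $V$, the set $V'=B_{X^*}\setminus J^*(K\setminus V)$ is
relatively weak$^*$ open, and it is nonempty by minimality. Choose $x_0^*\in V'$,
a finite-dimensional $F\ne\{0\}$ and $0<\eps<1/4$ such that $V'$ contains every
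$x^*\in B_{X^*}$ with $\|(x^*-x_0^*)|_F\|\le\eps$.

Take $x\in U$ from Lemma~\ref{fd}. The formula
\[
 x^*(y+tx)=(1-\eps)\bigl(x_0^*(y)+\theta t\bigr)\qquad(y\in F,\ t\in\R)
\]
defines a functional of norm at most $1$, which we extend to an element of
$B_{X^*}$. Then $x^*\in V'$, so $x^*=J^*z^*$ for some $z^*\in V$, and
$\theta z^*(Jx)=1-\eps$.
\end{proof}

\begin{theorem}\label{obstr}
For each $l\in\N$ let $Y_l$ be a Banach space and let $(P_{l,k})_{k\ge0}$ be
finite-rank operators on $Y_l$ that converge pointwise to the identity. Suppose
that for each $l$ the numbers
\[
 \gamma_l(n)=\sup_{0\le k_0<\dots<k_n}
 \Bigl\|\sum_{j=1}^n(-1)^j(P_{l,k_j}-P_{l,k_{j-1}})\Bigr\|
\]
satisfy $\gamma_l(n)/n\to0$ as $n\to\infty$. Then no Daugavet space embeds
isomorphically into $Z=(\bigoplus_lY_l)_{c_0}$.
\end{theorem}

\begin{proof}
Suppose otherwise, and take $X$, $J$ and $K$ as in Lemma~\ref{rect}. Let $\Pi_L$
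be the projection of $Z$ onto the first $L$ summands. Put $\eta=1/(4\|J\|)$ and
$s=\sup_{z^*\in K}\|z^*\|$. Since $Z^*$ is the $\ell_1$-sum of the spaces
$Y_l^*$, we can fix $L$ so that the relatively weak$^*$ open set
\[
 V=\{z^*\in K:\|\Pi_L^*z^*\|>s-\eta\}
\]
is nonempty. For $z^*\in V$ we have $\|z^*-\Pi_L^*z^*\|<\eta$, whence
\begin{equation}\label{tail}
 |z^*(Jx)-z^*(\Pi_LJx)|\le1/4\qquad(x\in B_X,\ z^*\in V).
\end{equation}
The finite-rank operators
$R_k(y_1,y_2,\dots)=(P_{1,k}y_1,\dots,P_{L,k}y_L,0,\dots)$ converge pointwise to
$\Pi_L$.

Starting from $U_{-1}=B_X$, $V_{-1}=V$ and $k_{-1}=-1$, we choose integers
$k_j>k_{j-1}$ and nonempty relatively open sets $U_j\subset U_{j-1}$ and
$V_j\subset V_{j-1}$, for the weak and the weak$^*$ topology respectively, such
that
\begin{equation}\label{alt}
 (-1)^jz^*(R_{k_j}Jx)>1/2\qquad(x\in U_j,\ z^*\in V_j).
\end{equation}
At step $j\ge0$, Lemma~\ref{rect} and \eqref{tail} give a pair
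$(x,z^*)\in U_{j-1}\times V_{j-1}$ with $(-1)^jz^*(\Pi_LJx)>1/2$. This pair
satisfies the inequality in \eqref{alt} if $k_j$ is large. Because $R_{k_j}$ has
finite rank, the left-hand side of \eqref{alt} is jointly continuous in
$(x,z^*)$. So the inequality persists on a product neighbourhood
$U_j\times V_j$.

For $x\in U_n$ and $z^*\in V_n$ we now get
\[
 n<z^*\Bigl(\sum_{j=1}^n(-1)^j(R_{k_j}-R_{k_{j-1}})Jx\Bigr)
 \le\|J\|\max_{l\le L}\gamma_l(n),
\]
which is false for large $n$.
\end{proof}

\section{Martingales of bounded cubic variation}

From now on we identify $L_1$ with $L_1(\Delta,\lambda)$, where
$\Delta=\{-1,1\}^{\N}$ and $\lambda$ is the Haar probability measure. Let
$r_1,r_2,\dots$ be the coordinate functions. For $k\ge0$ let $\F_k$ be the algebra
generated by $r_1,\dots,r_k$, and let $P_k$ be the conditional expectation onto
$\F_k$ with respect to $\lambda$. For a finite signed measure $\mu$ we write
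$P_k\mu$ for the density of $\mu|_{\F_k}$ with respect to $\lambda|_{\F_k}$. The
space of functions depending on finitely many coordinates is denoted by $\D$.

\subsection{The norms}

For a real sequence $x=(x_k)_{k\ge0}$ put $x_{-1}=0$ and consider the James-type
norm
\[
 v(x)=\sup\Bigl\{\Bigl(\sum_{j=1}^n|x_{k_j}-x_{k_{j-1}}|^3\Bigr)^{1/3}:
 n\in\N,\ -1\le k_0<\dots<k_n\Bigr\}.
\]
We have $\sup_k|x_k|\le v(x)\le\sum_{k\ge0}|x_k-x_{k-1}|$. The stopped sequences
$x^{[n]}=(x_{k\wedge n})_{k\ge0}$, with $x^{[-1]}=0$, satisfy
\begin{equation}\label{stopped}
 v(x^{[n]})\le v(x),\qquad v(x^{[n]})\le v(x^{[n-1]})+|x_n-x_{n-1}|.
\end{equation}
We shall use L\'epingle's inequality \cite{Lep} (see also \cite{PX}): there is an
absolute constant $C$ such that every real martingale $N=(N_k)_{k\ge0}$, on any
filtered probability space, satisfies
\begin{equation}\label{lep}
 \mathbb E\,v(N)^2\le C\sup_k\mathbb E\,N_k^2.
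\end{equation}

\begin{definition}
For $m\in\D$ let $\|m\|_v=\max_{t\in\Delta}v\bigl((P_km(t))_{k\ge0}\bigr)$. For
$f\in L_1$ and $l\in\N$ let
\[
 \|f\|_{(l)}=\sup\Bigl\{\int fm\,d\lambda:
 m\in\D,\ \|m\|_\infty\le1,\ \|m\|_v\le l\Bigr\}.
\]
We denote by $Y$ the completion of $(L_1,\|\cdot\|_{(1)})$.
\end{definition}

Since $\|m\|_\infty\le\|m\|_v<\infty$ on $\D$, these are norms, the condition
$\|m\|_\infty\le1$ is redundant for $l=1$, and
\[
 \|f\|_{(1)}\le\|f\|_{(l)}\le l\|f\|_{(1)},\qquad \|f\|_{(l)}\le\|f\|_{L_1}.
\]
Thus each $\|\cdot\|_{(l)}$ extends to an equivalent norm on $Y$; we write
$Y_l=(Y,\|\cdot\|_{(l)})$. The operators $P_k$ are self-adjoint, and they are
contractions on $\D$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_v$. Hence they
extend to finite-rank contractions on $Y_l$. As $\D$ is dense in $Y$, this space
is separable and $P_ky\to y$ for every $y\in Y$.

\begin{lemma}\label{mult}
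For $0\le k_0<\dots<k_n$ the operator
$R=\sum_{j=1}^n(-1)^j(P_{k_j}-P_{k_{j-1}})$ has norm at most $l\,n^{2/3}$ on
$Y_l$.
\end{lemma}

\begin{proof}
Fix $m\in\D$ and $t\in\Delta$, and let $x=(P_km(t))_k$. Then
$(P_kRm(t))_k=\sum_j(-1)^jd_j$, where $d_j=x^{[k_j]}-x^{[k_{j-1}]}$. The number
$v(d_j)$ is the cubic variation of $x$ on the interval $[k_{j-1},k_j]$. These
intervals do not overlap, so $\sum_jv(d_j)^3\le v(x)^3$. By H\"older's inequality,
$\sum_jv(d_j)\le n^{2/3}v(x)$. Thus $\|Rm\|_v\le n^{2/3}\|m\|_v$. Since $R$ is
self-adjoint, its norm on $Y_1$ is at most $n^{2/3}$, and the estimate on $Y_l$
follows.
\end{proof}

\subsection{Test functions}

To bound the norms from below we produce test functions by stopping.

\begin{lemma}\label{stop}
Let $x=(x_k)_{k\ge0}$ be an $(\F_k)$-martingale with respect to $\lambda$ such
that $|x_k-x_{k-1}|\le b$ for all $k\ge0$. Let $\Lambda>0$ and $n\ge0$. Then there
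is an $\F_n$-measurable function $m$ such that $\|m\|_v\le\Lambda+b$ and $m=x_n$
on the set $\{v(x)\le\Lambda\}$. Moreover, $P_km=x_{k\wedge\tau}$ for all $k$,
where $\tau\le n$ is a stopping time.
\end{lemma}

\begin{proof}
Let $\tau$ be the first $k\le n$ with $v(x^{[k]})>\Lambda$, and $\tau=n$ if there
is none. Put $m=x_\tau$ and apply \eqref{stopped}.
\end{proof}

\begin{lemma}\label{wc}
Let $W\subset L_1$ be relatively weakly compact and $\eps>0$. For all large $l$
we have $\|f\|_{(l)}\ge\|f\|_{L_1}-\eps$ for every $f\in W$.
\end{lemma}

\begin{proof}
Let $l>2$ and $f\in W$. Choose $s\in\D$ with $\|s\|_\infty\le1$ and
$\int fs\,d\lambda>\|f\|_{L_1}-\eps/2$. Apply Lemma~\ref{stop} to $x_k=P_ks$, with
$b=2$, $\Lambda=l-2$ and $n$ such that $x_n=s$. We get $m\in\D$ with
$\|m\|_\infty\le1$ and $\|m\|_v\le l$. By \eqref{lep},
$\lambda(m\ne s)\le C(l-2)^{-2}$. Since $W$ is uniformly integrable,
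$|\int f(m-s)\,d\lambda|<\eps/2$ once $l$ exceeds a bound depending only on $W$
and $\eps$.
\end{proof}

The next lemma is the heart of the construction. Under a singular measure, a
suitable $\lambda$-martingale with very small steps behaves almost like a
monotone sequence. It can therefore travel a fixed distance with bounded
variation.

\begin{lemma}\label{sing}
If $\mu\ne0$ is a finite signed measure on $\Delta$ that is singular with respect
to $\lambda$, then $(P_k\mu)$ is not a Cauchy sequence in $Y$.
\end{lemma}

\begin{proof}
Assume $\|\mu\|=1$, and write $\mu=h\nu$ with $\nu=|\mu|$ and $|h|=1$. Let $a_k$
be the conditional expectation of $r_k$ given $\F_{k-1}$ with respect to $\nu$,
with the value $0$ on atoms of $\nu$-measure zero. Then $|a_k|\le1$. We first
check that
\begin{equation}\label{drift}
 \sum_{k=1}^\infty a_k^2=\infty\qquad\nu\text{-almost everywhere};
\end{equation}
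this is a case of the criterion of Kabanov, Liptser and Shiryaev \cite{KLS}.
We have
\[
 P_k\nu=\prod_{j\le k}(1+a_jr_j)
 \le\exp\Bigl(\sum_{j\le k}a_j^2+\sum_{j\le k}a_j(r_j-a_j)\Bigr).
\]
The last sum is a $\nu$-martingale whose $j$th increment has conditional variance
at most $a_j^2$. So it converges $\nu$-almost everywhere on
$\{\sum a_j^2<\infty\}$, and $(P_k\nu)$ is bounded at $\nu$-almost every point of
that set. But $P_k\nu\to\infty$ $\nu$-almost everywhere, because $\nu$ is
singular. This proves \eqref{drift}.

Let $K$ be so large that there is an $\F_K$-measurable function
$s\colon\Delta\to\{-1,1\}$ with $\int|h-s|\,d\nu\le1/12$. Fix $0<\eta\le1/2$ with
$32C\eta\le1/30$. Define $\F_{k-1}$-measurable functions
\[
 c_k=\begin{cases}
 \eta a_k&\text{if $k>K$ and $\eta\sum_{K<j<k}a_j^2<1$,}\\
 0&\text{otherwise,}
 \end{cases}
\]
and put
\[
 x_k=\sum_{j\le k}c_jr_j=A_k+N_k,\qquad
 A_k=\sum_{j\le k}c_ja_j,\qquad N_k=\sum_{j\le k}c_j(r_j-a_j).
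\]
Then $x$ is a $\lambda$-martingale with increments bounded by $\eta$, and $x_k=0$
for $k\le K$. The sequence $A$ is nonnegative, nondecreasing and bounded by
$1+\eta$, so $v(A)\le3/2$. By \eqref{drift} there is $n>K$ with
$\nu(A_n<1)\le1/30$. The sequence $N$ is a $\nu$-martingale, and
\[
 \int N_k^2\,d\nu\le\int\sum_{j\le k}c_j^2\,d\nu=\eta\int A_k\,d\nu\le2\eta.
\]
Applying \eqref{lep} on $(\Delta,\nu)$ gives
$\nu(v(N)>1/4)\le32C\eta\le1/30$. Hence the set
$G=\{A_n\ge1,\ v(N)\le1/4\}$ has $\nu(G)\ge14/15$. On $G$ we have $v(x)<2$ and
$x_n\ge3/4$.

Lemma~\ref{stop} with $\Lambda=2$ yields an $\F_n$-measurable $m$ such that
$P_Km=0$, $\|m\|_\infty\le\|m\|_v\le3$ and $m\ge3/4$ on $G$. Therefore
\[
 \int m\,d\nu\ge\frac34\cdot\frac{14}{15}-\frac3{15}=\frac12.
\]
Since $s$ is $\F_K$-measurable and $P_Km=0$, we have $P_k(sm)=sP_km$ for all $k$.
Thus $\|sm\|_v\le3$ and $P_K(sm)=0$, and
\[
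 \int sm\,(P_n\mu-P_K\mu)\,d\lambda=\int sm\,d\mu=\int shm\,d\nu
 \ge\frac12-\frac3{12}=\frac14.
\]
So for every large $K$ there is $n>K$ with $\|P_n\mu-P_K\mu\|_{(1)}\ge1/12$.
\end{proof}

\begin{theorem}\label{incl}
The inclusion of $L_1$ into $Y$ is a semi-embedding.
\end{theorem}

\begin{proof}
Let $f_n\in B_{L_1}$ converge in $Y$ to $y$. After passing to a subsequence, the
measures $f_n\lambda$ converge weak$^*$ to a measure $\mu$ with $\|\mu\|\le1$.
Then $P_k\mu=\lim_nP_kf_n=P_ky$ for every $k$. Write $\mu=f\lambda+\mu_s$ with
$f\in B_{L_1}$ and $\mu_s$ singular. The sequence $P_k\mu_s=P_k(y-f)$ converges in
$Y$ to $y-f$. By Lemma~\ref{sing}, $\mu_s=0$, and hence $y=f$.
\end{proof}

\section{Applications to quotients of $L_1$}

\subsection{A quotient without Daugavet subspaces}

We can now prove the main result.

\begin{theorem}\label{main}
There is a subspace $E\subset L_1$ with the RNP and the strong Schur property
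such that no Daugavet space is isomorphic to a subspace of $L_1/E$. In
particular, $L_1/E$ fails the Daugavet property under every equivalent norm.
\end{theorem}

\begin{proof}
Let $Z=(\bigoplus_lY_l)_{c_0}$ with the spaces $Y_l$ of Section~4. By
Lemma~\ref{mult} and Theorem~\ref{obstr}, no Daugavet space embeds into $Z$.
Define
\[
 T\colon L_1\to Z,\qquad Tf=(f,\ f-P_2f,\ f-P_3f,\ \dots).
\]
Since $\|f-P_lf\|_{(l)}\le\|f-P_lf\|_{L_1}\to0$, this is well defined, and
$\|T\|\le2$. All coordinates of $Tf$ depend continuously on the first one, so $T$
is a semi-embedding by Theorem~\ref{incl}. Moreover,
\begin{equation}\label{wn}
 \liminf_n\bigl(\|Tf_n\|-\|f_n\|_{L_1}\bigr)\ge0
 \quad\text{if $f_n\to0$ weakly in $L_1$.}
\end{equation}
Indeed, given $\eps>0$, Lemma~\ref{wc} provides $l\ge2$ with
\[
 \|Tf_n\|\ge\|f_n-P_lf_n\|_{(l)}\ge\|f_n\|_{L_1}-\eps-\|P_lf_n\|_{L_1}
\]
for all $n$, and the last term tends to $0$.

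As $Z$ is separable, there is a surjection $Q\colon\ell_1\to Z$ of norm one. Put
\[
 U\colon\ell_1\oplus_1L_1\to Z,\qquad U(a,f)=Qa+Tf,\qquad E=\ker U.
\]
Then $U$ is onto and $\|U\|\le2$. The space $\ell_1\oplus_1L_1$ is isomorphic to
$L_1$, and all assertions of the theorem are invariant under isomorphisms. So it
remains to show that $E$ has the RNP and the strong Schur property.

Let $S=(S_1,S_2)\colon L_1\to E$ be an operator. Then $S_1$ and $TS_2=-QS_1$ factor
through $\ell_1$, so they are representable. By Lemma~\ref{semi}, $S_2$ is
representable, and hence so is $S$. Thus $E$ has the RNP.

Now let $(x_n)\subset B_E$ be $\delta$-separated. We regard $\ell_1\oplus_1L_1$ as
the $L_1$-space of a probability measure. By the Kadec-Pe{\l}czy\'nski splitting
lemma (see \cite[Section~5.2]{AK}), after passing to a subsequence there are
disjoint sets $D_n$ such that, with $d_n=x_n\chi_{D_n}$, the sequence $(x_n-d_n)$
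is uniformly integrable. Passing to a further subsequence we may write
\[
 x_n=x+w_n+d_n,\qquad w_n\to0\text{ weakly},\qquad
 \|w_n\|\to\omega,\qquad\|d_n\|\to\beta.
\]
Since $Ux_n=0$, the sequence $(Ud_n)$ converges weakly to $-Ux$, so
$\|Ux\|\le2\beta$. The $\ell_1$-components of $w_n$ tend to $0$ in norm. Therefore
\eqref{wn} gives
\[
 \omega\le\liminf_n\|Uw_n\|=\liminf_n\|Ux+Ud_n\|\le4\beta,
\]
and consequently $\delta\le2\omega+2\beta\le10\beta$.

Let $\eta>0$. If $N$ is large, then $D=\bigcup_{n\ge N}D_n$ has small measure. We
can thus arrange that $\|(x_n-d_n)\chi_D\|\le\eta$ and $\|d_n\|\ge\beta-\eta$ for
all $n\ge N$. Restricting to $D$ we obtain
\[
 \Bigl\|\sum_{n\ge N}\alpha_nx_n\Bigr\|\ge(\beta-2\eta)\sum_{n\ge N}|\alpha_n|.
\]
For small $\eta$ the constant is at least $\delta/11$.
\end{proof}

A space with the RNP has no Daugavet subspace. Hence we have the following
strengthening of Talagrand's theorem.

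\begin{corollary}
There is a subspace $E\subset L_1$ such that neither $E$ nor $L_1/E$ contains an
isomorphic copy of a Daugavet space. So the absence of such copies is not a
three-space property.
\end{corollary}

\begin{remark}
The theorem has no analogue for $C[0,1]$. If $E\subset C[0,1]$ has the RNP, then
$E^\perp$ is nonseparable, since otherwise $E$ would be a Daugavet space
\cite[Theorem~2.14]{KSSW}. Rosenthal \cite{Ros} proved that an operator on
$C[0,1]$ whose adjoint has nonseparable range is an isomorphism on a copy of
$C[0,1]$. So $C[0,1]/E$ contains $C[0,1]$.
\end{remark}

\subsection{Quotients over subspaces of $\ell_1$}

We now show that the space $E$ in Theorem~\ref{main} cannot embed into $\ell_1$.

\begin{lemma}\label{rho}
Let $E\subset L_1$ be isomorphic to a subspace of $\ell_1$. There are $c>0$ and a
positively homogeneous $1$-Lipschitz function $\rho\colon L_1\to\R$ with
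$\rho(0)=0$ such that
\begin{itemize}
\item[(a)] $\rho(f)\ge c\|f\|-(1+c)\dist(f,E)$ for all $f\in L_1$;
\item[(b)] $\limsup_n\rho(f_n)\le\rho(f)$ whenever $f_n\to f$ weakly.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a norm $p$ on $E$ and $c>0$ such that $(E,p)$ is isometric to a subspace of
$\ell_1$ and $c\|e\|\le p(e)\le\|e\|/2$ for $e\in E$. Put
\[
 \rho(f)=\sup_{e\in E}\bigl(p(e)-\|f-e\|\bigr).
\]
We have
\begin{equation}\label{two}
 c\|f\|-(1+c)\|f-e\|\le p(e)-\|f-e\|\le\|f\|-\|e\|/2.
\end{equation}
So $\rho$ is finite, $\rho(0)=0$, and (a) holds. Homogeneity and the Lipschitz
property are clear.

For (b) we may assume that $\rho(f_n)\to\alpha$. Choose $e_n\in E$ with
$p(e_n)-\|f_n-e_n\|\to\alpha$. By \eqref{two} the sequence $(e_n)$ is bounded, so
we may also assume that $p(e_n)\to\beta$. Fix $\eta>0$ and regard the $e_n$ as
elements of $\ell_1$. By a gliding hump argument we can pass to a subsequence for
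which
\[
 p(e_n)\ge\beta-\eta,\qquad \|f_n-e_n\|\le\beta-\alpha+\eta,\qquad
 \|e_n-u-z_n\|_{\ell_1}\le\eta,
\]
where $u,z_1,z_2,\dots\in\ell_1$ have pairwise disjoint supports. For every convex
combination $e=\sum t_ne_n$ it follows that
\[
 p(e)\ge\sum t_n\bigl(\|u\|_{\ell_1}+\|z_n\|_{\ell_1}\bigr)-\eta\ge\beta-3\eta.
\]
By Mazur's theorem we can choose the $t_n$ so that $\|f-\sum t_nf_n\|\le\eta$.
Then $\|f-e\|\le\beta-\alpha+2\eta$, and $\rho(f)\ge\alpha-5\eta$.
\end{proof}

\begin{theorem}\label{ell1}
If $E\subset L_1$ is isomorphic to a subspace of $\ell_1$, then $L_1/E$ contains
an isomorphic copy of $L_1$. Consequently $L_1/E$ has an equivalent norm with the
Daugavet property.
\end{theorem}

\begin{proof}
Take $\rho$ and $c$ from Lemma~\ref{rho}. We choose integers $0=b_0<b_1<\cdots$
inductively. Let $F_n$ be the space of functions of $r_{b_1},\dots,r_{b_n}$, with
$F_0$ the constants. We require that
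\begin{equation}\label{step}
 \rho(f+r_{b_n}g)\le\rho(f)+2^{-n-1}c\,\|f+r_{b_n}g\|\qquad(f,g\in F_{n-1}).
\end{equation}
Suppose that no $b_n>b_{n-1}$ works. Then for each $b>b_{n-1}$ there are
$f_b,g_b\in F_{n-1}$ with $\|f_b+r_bg_b\|=1$ and
$\rho(f_b+r_bg_b)>\rho(f_b)+2^{-n-1}c$. As $\|f_b\|\le1$ and $\|g_b\|\le1$, along
a subsequence $f_b\to f$ and $g_b\to g$ in norm. Along that subsequence
$f_b+r_bg_b\to f$ weakly and $\rho(f_b)\to\rho(f)$, which contradicts (b).

Each $h\in F_n$ has the form $f+r_{b_n}g$ with $f,g\in F_{n-1}$, and here
$\|f\|\le\|h\|$ and $\int f=\int h$. If $\int h=0$, repeated use of \eqref{step}
therefore gives $\rho(h)\le\frac c2\|h\|$. By (a),
\[
 \dist(h,E)\ge\frac{c}{2(1+c)}\,\|h\|.
\]
Thus the quotient map is an isomorphism on the space of all functions
$r_{b_1}\varphi(r_{b_2},r_{b_3},\dots)$ in $L_1$, and this space is isometric to
$L_1$. The last assertion follows from \cite[Corollary~1.2]{H3}, quoted in the
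introduction.
\end{proof}

It remains to see how badly the quotient norm itself can behave when $E$ is
isomorphic to $\ell_1$. As in \cite[Theorem~6.9]{KSW}, the subspace in the next
theorem comes from perturbing an $\ell_1$-basis.

\begin{theorem}\label{almost}
Let $X$ be isomorphic to $L_1$ and let $\eps>0$. There is a subspace
$E\subset L_1$ isomorphic to $\ell_1$ such that the Banach-Mazur distance between
$L_1/E$ and $X$ is at most $1+\eps$. If $B_X$ has slices of arbitrarily small
diameter, then $X$ is not isometric to any such quotient.
\end{theorem}

\begin{proof}
Let $P$ be the conditional expectation with respect to an infinite partition into
sets of positive measure. Its range $G$ is isometric to $\ell_1$. Its kernel $H$
is an $\ell_1$-sum of copies of the mean-zero hyperplane of $L_1$, so $H$ is
isomorphic to $L_1$. Let $Q\colon G\to X$ map the open unit ball onto the open
unit ball, and let $J\colon H\to X$ be a surjective isomorphism with
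$\|J\|\le\eps/2$. The operator $U=QP+J(\Id-P)$ has norm at most $1+\eps$, and
$U(B_{L_1})$ contains the open unit ball of $X$. Its kernel
$E=\{g-J^{-1}Qg:g\in G\}$ is isomorphic to $G$. This proves the first assertion.

Now let $E\subset L_1$ be any copy of $\ell_1$, and take $\rho$ and $c$ from
Lemma~\ref{rho}. Consider a slice $\{z\in B_{L_1/E}:g(z)>1-\alpha\}$, where
$g\in E^\perp\subset L_\infty$ has norm one and $\alpha>0$. There are a sign
$\theta$ and a set $A$ of positive measure such that $\theta g>1-\alpha$ on $A$.
Let $u=\chi_A/\lambda(A)$, and let $(s_n)$ be a weakly null sequence with
$|s_n|=u$ and $\int s_n=0$. The images of $\theta(u\pm s_n)$ lie in the slice. By
(a) and (b), $\liminf_n\dist(s_n,E)\ge c/(1+c)$. So all slices of $B_{L_1/E}$ have
diameter at least $2c/(1+c)$.
\end{proof}

Take for $X$ a locally uniformly convex renorming of $L_1$ and let $\eps$ be
small. We obtain, for each $\delta>0$, a copy $E$ of $\ell_1$ in $L_1$ such that
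$B_{L_1/E}$ has a slice of diameter less than $\delta$. Any $\delta\le2$ recovers
\cite[Corollary~6.11]{KSW}.

\section{Open questions}

1. Can the subspace $E$ in Theorem~\ref{main} be isomorphic to a dual space?

2. Suppose that $E\subset L_1$ is an $\mathcal L_1$-space with the RNP. Must
$L_1/E$ contain a copy of $L_1$, as it does when $E$ is isomorphic to $\ell_1$?

3. Which separable Daugavet spaces $X$ have a subspace $E$ with the RNP such that
$X/E$ contains no isomorphic copy of a Daugavet space? We have seen that $L_1$
does and that $C[0,1]$ does not.

\end{document}
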